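\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\fm{\mathfrak{m}}
\def\val{\operatorname{val}}
\def\supp{\operatorname{supp}}
\def\Syn{\operatorname{Syn}}
\def\Tr{\operatorname{Tr}}
\def\St{\operatorname{St}}

\begin{document}

\title{Uncertainty in finite phase space: triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp uncertainty principle for the short-time Fourier transform on a group of prime
order $p$. Its support has at least $p(p+1)/2$ points, unless signal and window are sparse in a
common stabilizer basis, and a transform supported on a triangle attains the threshold. The proof
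reduces a rank one matrix modulo $p$ in a one-parameter family of ways. The support plays the role
of a difference set for two quantum states. For the corresponding sumset, the support of the
convolution of Bu-Gu-Jaffe, we compute the least possible dimension and prove theorems of Kneser,
Vosper and Freiman-Ruzsa type for any number of qudits.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By the uncertainty principle of Donoho-Stark \cite{DS}, a nonzero function $h$ on a cyclic group of
order $p$ satisfies $|\supp h|\,|\supp\hat h|\geq p$. When $p$ is prime, Tao \cite{Ta} proved the
much stronger inequality
$$|\supp h|+|\supp\hat h|\geq p+1,$$
and deduced from it the Cauchy-Davenport theorem on sumsets. The inequality is equivalent to a
theorem of Chebotar\"ev on minors of the Fourier matrix, which is proved by reducing roots of unity
modulo the prime above $p$; see Frenkel \cite{Fr}.

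To look at time and frequency together, one uses the \textit{short-time Fourier transform} of a
signal $f$ with window $g$. Its values are the inner products of $g$ with the time-frequency shifts
$w(e)f$, where $e$ runs over the \textit{phase space} $\F_p^2$. We are interested in its support
$$S(f,g)=\{\,e\in\F_p^2\,:\,\langle g,w(e)f\rangle\neq0\,\}.$$
For $g=f$ this is the set of Pauli operators with nonzero expectation in the state $f$, and for
$g(x)=f(-x)$ it is a dilate of the support of the discrete Wigner function.

A basic problem is to find the analogue of Tao's theorem for $S(f,g)$. For a generic window,
Lawrence-Pfander-Walnut \cite{LPW} showed that $|S(f,g)|\geq p^2-p+1$ for all $f\neq0$. For
arbitrary nonzero pairs, Krahmer-Pfander-Rashkov \cite{KPR} proved $|S(f,g)|\geq p$, together with
bounds in terms of the supports of $f,g,\hat f,\hat g$; these give nothing more when the four
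functions have no zeros. Nicola \cite{Ni} classified the pairs with $|S(f,g)|=p$. Our first aim is
to determine the structure of all pairs with $|S(f,g)|<p(p+1)/2$.

There is one visible way to make the support small. Each of the $p+1$ directions of $\F_p^2$
determines an orthonormal basis of $\C^p$ indexed by $\F_p$, called a \textit{stabilizer basis}: the
standard basis, the Fourier basis, or a basis of quadratic phases. If $f$ and $g$ have supports $A$
and $B$ in one of these bases, then $S(f,g)$ lies on $|A-B|$ parallel lines. We show that this is
the only way.

\begin{theorem}\label{intro1}
Let $p$ be an odd prime, and $f,g\in\C^p$ nonzero vectors with $|S(f,g)|<p(p+1)/2$. Then there is a
stabilizer basis in which their supports $A,B$ satisfy $A-B\neq\F_p$ and
$$|A|+|B|-1\;\leq\;|A-B|\;\leq\;\frac{4\,|S(f,g)|}{3p}.$$
On the other hand, there are pairs with $|S(f,g)|=p(p+1)/2$ for which $A-B=\F_p$ in every
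stabilizer basis.
\end{theorem}

The extremal pairs that we construct have a triangle as support (Example \ref{triangle}). The proof
of the first statement has two parts. In Section \ref{sec1} we reduce the transform modulo $p$, and
obtain a polynomial of degree at most $(p-1)/2$ in some direction defined over $\overline{\F}_p$.
When this direction is not defined over $\F_p$, the Frobenius map bounds the number of zeros
(Proposition \ref{prop1}). When it is, the reduction could vanish on lines where the transform does
not. Section \ref{sec2} excludes this (Proposition \ref{prop2}), using a family of $p$-adic norms
that joins the sup norm of a function to that of its Fourier transform.

Theorem \ref{intro1} says that $S(f,g)$ behaves as a difference set of two quantum states. The
corresponding notion of sum is the \textit{quantum convolution} $\rho\boxtimes\sigma$ of two states
of $n$ qudits, introduced by Bu-Gu-Jaffe \cite{BGJ1}. Its support depends only on the supports $V,W$
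of $\rho,\sigma$, and we call it $V\boxtimes W$. The entropy inequalities of \cite{BGJ1} give
$\dim V\boxtimes W\geq\max(\dim V,\dim W)$. The next theorem replaces this with the exact bound, and
shows that every pair with $\dim V\boxtimes W<\dim V+\dim W$ is governed by a classical sumset.

To state it, recall that an isotropic subspace $R$ of phase space splits the Hilbert space into
\textit{stabilizer codes} $H_\gamma$ of equal dimension, labelled by $\gamma\in R^*$. We write
$\Syn_R(V)$ for the set of $\gamma$ such that $V$ is not orthogonal to $H_\gamma$, and $s_1,s_2$ for
the parameters of the convolution.

\begin{theorem}\label{intro2}
If $V,W$ are nonzero and $\dim V\boxtimes W<\dim V+\dim W$, there is an isotropic $R$ such that
$A=\Syn_R(V)$ and $B=\Syn_R(W)$ satisfy
$$V\boxtimes W=\bigoplus_{\gamma\in s_1A+s_2B}H_\gamma\quad,\quad|s_1A+s_2B|=|A|+|B|-1.$$
The least value of $\dim V\boxtimes W$ among subspaces of dimensions $r,r'\geq1$ is
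$$\min_{0\leq j\leq n}\left(\lceil r/p^j\rceil+\lceil r'/p^j\rceil-1\right)p^j.$$
\end{theorem}

For one qudit this gives quantum versions of the theorems of Cauchy-Davenport and Vosper (Remark
\ref{vosper}). The proof rests on the observation, made in Section \ref{sec3}, that taking spaces of
short-time Fourier transforms turns $\boxtimes$ into the pointwise product of linear codes
(Proposition \ref{prop3}).

In \cite[Definition 42]{BGJ2} Bu-Gu-Jaffe attach to a state a doubling constant for each R\'enyi
order. Their \textit{quantum inverse sumset problem} asks for the structure of the states with small
doubling, and \cite[Theorem 44]{BGJ2} treats pure states in terms of their magic gap. At order zero
the doubling constant is $\dim V\boxtimes V/\dim V$. Our last theorem solves the problem at this
order for all states, with polynomial bounds independent of $n$.

\begin{theorem}\label{intro3}
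There is an absolute constant $C$ with the following property. If $r=\min(\dim V,\dim W)\geq1$ and
$\dim V\boxtimes W\leq Kr$, there is an isotropic $R$ whose codes have dimension at most $r$, and
such that
$$|\Syn_R(V)|,\;|\Syn_R(W)|\;\leq\;(2K)^{Cp^4}.$$
\end{theorem}

Direct inequalities for the von Neumann entropy of convolutions have been proved by Goodarzi
\cite{Go}. The strategy of applying the Freiman-Ruzsa theorem in phase space, and then passing to an
isotropic subspace, comes from the work on stabilizer testing of Arunachalam-Bravyi-Dutt \cite{ABD}
and Bao-van Dordrecht-Helsen \cite{BDH}. There the conclusion is that a pure state correlates with
one stabilizer state, whereas Theorem \ref{intro3} gives an exact decomposition.

\section*{Setup}

Let $p$ be an odd prime and $\zeta=e^{2\pi i/p}$. The Hilbert space $H$ of $n$ qudits consists of
the functions $\F_p^n\to\C$, and has dimension $N=p^n$. Phase space is $E=\F_p^n\times\F_p^n$, with
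symplectic form $[(a,b),(a',b')]=a\cdot b'-a'\cdot b$. The \textit{Weyl operators} are defined by
$$X^af(x)=f(x+a)\quad,\quad Z^bf(x)=\zeta^{b\cdot x}f(x)\quad,\quad
w(a,b)=\zeta^{a\cdot b/2}Z^bX^a,$$
where the division by $2$ takes place in $\F_p$. They form an orthogonal basis of
$\operatorname{End}(H)$ and satisfy $w(e)w(e')=\zeta^{[e,e']/2}w(e+e')$. For each symplectic
automorphism $\phi$ of $E$ there is a unitary, called a \textit{Clifford unitary}, which conjugates
$w(e)$ to $w(\phi e)$ for all $e$. See Gross \cite{Gr} for these facts.

If $R\subset E$ is an isotropic subspace, then
$$H=\bigoplus_{\gamma\in R^*}H_\gamma\quad,\quad
H_\gamma=\{\,f\,:\,w(e)f=\zeta^{\gamma(e)}f\ \ \forall e\in R\,\}\quad,\quad\dim H_\gamma=N/|R|.$$
When $n=1$ and $R$ is a line, this decomposition is the stabilizer basis of direction $R$.

For an arbitrary subspace $P\subset E$, put $R=P\cap P^\perp$ and write $|P|=m^2|R|$. By the
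Stone-von Neumann theorem, the operators $w(e)$ with $e\in P$ act on each $H_\gamma$ as a multiple
of an irreducible projective representation of dimension $m$. In particular
\begin{equation}\label{svn}
m|R|\leq N,
\end{equation}
with equality exactly when the $H_\gamma$ are irreducible. A subspace stable under $w(P)$ is the sum
of its intersections with the $H_\gamma$, and each of these has dimension divisible by $m$. We write
$PV=\sum_{e\in P}w(e)V$, and note that $\Syn_R(PV)=\Syn_R(V)$.

Whenever convolutions are mentioned, we fix nonzero $s_1,s_2\in\F_p$ with $s_1^2+s_2^2=1$; these
exist for $p\geq7$. Following \cite{BGJ1}, let $U$ be the unitary on $H\otimes H$ that sends
$\delta_x\otimes\delta_y$ to $\delta_{s_1x+s_2y}\otimes\delta_{-s_2x+s_1y}$, and put
$\rho\boxtimes\sigma=\Tr_2\,U(\rho\otimes\sigma)U^*$. Thus $V\boxtimes W$ is the smallest subspace
$Q\subset H$ with $U(V\otimes W)\subset Q\otimes H$. One checks on the standard basis that
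\begin{equation}\label{beam}
U^*(w(e)\otimes1)U=w(s_1e)\otimes w(s_2e).
\end{equation}
Taking joint spectral projections for $e\in R$ gives
\begin{equation}\label{syn}
\Syn_R(V\boxtimes W)=s_1\Syn_R(V)+s_2\Syn_R(W).
\end{equation}

A \textit{linear code} is a subspace $C$ of the algebra $\C^E$ of functions on $E$. It has
\textit{full support} if its elements have no common zero, and in that case it is spanned by nowhere
vanishing functions. The product $C_1C_2$ is the span of the pointwise products, and
$\St(C)=\{\varphi\in\C^E:\varphi C\subset C\}$.

We now collect the results from the literature on which the proofs depend.

\begin{theorem}\label{fact1}(Tao \cite{Ta}; Cauchy-Davenport)
Every nonzero $h:\F_p\to\C$ satisfies $|\supp h|+|\supp\hat h|\geq p+1$. Nonempty sets
$A,B\subset\F_p$ satisfy $|A+B|\geq\min(p,|A|+|B|-1)$.
\end{theorem}

Of the three theorems in this list, only this one is used for Theorem \ref{intro1}.

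\begin{theorem}\label{fact2}(Mirandola-Z\'emor \cite[Theorem 3.3]{MZ}, Beck-Lecouvey
\cite[Section 4]{BL})
If $C_1,C_2\subset\C^E$ have full support, then
$\dim C_1C_2\geq\dim C_1+\dim C_2-\dim\St(C_1C_2)$.
\end{theorem}

This is the form taken by Kneser's addition theorem for linear codes.

\begin{theorem}\label{fact3}(Gowers-Green-Manners-Tao \cite[Theorem 1.1]{GGMT})
A nonempty subset $\Gamma$ of a finite vector space over $\F_p$ with $|\Gamma+\Gamma|\leq K|\Gamma|$
is covered by $(2K)^{O(p^3)}$ cosets of a subspace of size at most $|\Gamma|$. The implied constant
is absolute.
\end{theorem}

This is the polynomial Freiman-Ruzsa theorem, and it enters only in Theorem \ref{intro3}.

\section{Rank one matrices modulo $p$}\label{sec1}

In this section and the next we take $n=1$, and identify functions on $\F_p$ with multiplication
operators. The rank one matrix $T=|g\rangle\langle f|$ has expansions
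$$T=\sum_{c\in\F_p}T_cX^c=\sum_{a,b\in\F_p}\theta(a,b)Z^bX^a\quad,\quad T_c(x)=u(x)v(x+c),$$
where $u=g$ and $v$ is the complex conjugate of $f$. The support $S$ of $\theta$ is $S(f,g)$, and
its part on the line $a=c$ is the support of $\hat T_c$. Writing $\tau h(x)=h(x+1)$, we have
\begin{equation}\label{minor}
T_c\cdot\tau^yT_{c'}=T_{c'+y}\cdot\tau^yT_{c-y}\quad\quad\forall c,c',y\in\F_p.
\end{equation}

\begin{example}\label{triangle}
Choose nonzero $\alpha,\beta\in\C$ with $\alpha^p+\beta^p=1$, and let $Y=\alpha X+\beta Z$. Since
$XZ=\zeta ZX$, the $q$-binomial theorem gives $Y^p=1$. It also shows that, for $j<p$, the monomials
occurring in $Y^j$ are exactly the $Z^bX^a$ with $a,b\geq0$ and $a+b=j$. Therefore
$$T=\frac1p\,(1+Y+\ldots+Y^{p-1})$$
is an idempotent of trace one, hence of rank one, and $S$ is the triangle
$\{a,b\geq0,\ a+b\leq p-1\}$. The eigenvectors of $Y$ are the cyclic quantum dilogarithms of
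Faddeev-Kashaev \cite{FK}.

The triangle has $p(p+1)/2$ points and meets every line of $\F_p^2$. This is clear for lines
parallel to the axes. On any other line both coordinates run through $0,\ldots,p-1$, so the average
of $a+b$ is $p-1$.
\end{example}

Fix a field isomorphism $\C\cong\overline{\mathbb{Q}}_p$. It gives a valuation
$\val:\C^\times\to\mathbb{Q}$, which we normalize by $\val(\zeta-1)=1$, so that $\val(p)=p-1$. Call
$\cO$ the valuation ring and $k=\overline{\F}_p$ the residue field. For $t\in[0,1]$ define
$$\nu_t(h)=\min_j\,(\val(\alpha_j)+tj)\quad,\quad\text{where}\quad
h=\sum_{j=0}^{p-1}\alpha_j(Z-1)^j.$$
Observe that $\nu_0(h)$ is the least valuation of a coefficient of $h$ in the basis $Z^b$.

For rational $t$ choose $\varpi$ of valuation $t$, with $\varpi=1$ for $t=0$ and $\varpi=\zeta-1$
for $t=1$, and put $\xi=(Z-1)/\varpi$. Then $\cO_t=\{h:\nu_t(h)\geq0\}$ is the free $\cO$-module on
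$1,\xi,\ldots,\xi^{p-1}$. If $h\neq0$, we rescale it so that $\nu_t(h)=0$ and reduce its
coefficients to $k$. The result is a nonzero polynomial $\bar h\in k[\xi]$ of degree less than $p$,
defined up to a scalar, which we call the \textit{reduction of $h$ at $t$}. When $\nu_t(h)=0$
already, no rescaling is made.

\begin{lemma}\label{norms}
For rational $t\in[0,1]$ the following hold.
\begin{enumerate}
\item $\cO_t$ is a ring stable under $\tau$. If $t<1$ then $\cO_t\otimes k=k[\xi]/(\xi^p)$, and
$\tau$ acts trivially on it. If $t=1$ then $\nu_1(h)=\min_x\val h(x)$, and $\cO_1\otimes k$ is the
ring of functions $\F_p\to k$, with $\xi=x$.
\item If $\deg\bar h+\deg\bar h'\leq p-1$, then $\nu_t(hh')=\nu_t(h)+\nu_t(h')$ and the reduction of
$hh'$ is the polynomial $\bar h\bar h'$. Translations preserve $\nu_t(h)$ and $\deg\bar h$.
\item If $t>0$, the left derivative of $\nu_t(h)$ in $t$ is $\deg\bar h$, and
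$\deg\bar h\leq|\supp\hat h|-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{1)} The relation $(1+\varpi\xi)^p=1$ reads
$$\xi^p=-\sum_{j=1}^{p-1}\binom pj\varpi^{j-p}\xi^j,$$
and the coefficients on the right have valuation at least $(p-1)(1-t)$. Moreover
$\tau\xi=\zeta\xi+(\zeta-1)/\varpi$. This proves the first two claims. For $t=1$ the value
$\xi(x)=(\zeta^x-1)/(\zeta-1)$ reduces to $x$. The Vandermonde determinant of these values is then a
unit, so $\cO_1$ consists of all functions $\F_p\to\cO$.

\textit{2)} This follows from (1), since a product of degree at most $p-1$ does not involve the
relation for $\xi^p$.

\textit{3)} The function $t\mapsto\nu_t(h)$ is a minimum of affine functions, hence concave. Its
left and right derivatives are the largest and the smallest exponent in $\bar h$. It is therefore
enough to bound the smallest exponent at $t=0$, where $\bar h=\sum_b\beta_b(1+\xi)^b$ with
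$l\leq|\supp\hat h|$ nonzero terms. We argue as in \cite{Fr}. If $\xi^l$ divided $\bar h$, we would
have $\sum_b\beta_b\binom bj=0$, and hence $\sum_b\beta_bb^j=0$, for all $j<l$. This Vandermonde
system has no nonzero solution.
\end{proof}

The next lemma says that a local algebra of dimension at most $p$ can be long in only one direction.

\begin{lemma}\label{local}
Let $(\cA,\fm)$ be a commutative local $k$-algebra of dimension at most $p$. There is a linear form
$\lambda:\fm\to k$, possibly zero, such that:
\begin{enumerate}
\item if $\lambda(y)=0$, then $y^{(p+1)/2}=0$;
\item any product of $(p+1)/2$ elements of $\fm\setminus\ker\lambda$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the largest integer with $\fm^M\neq0$. If $M<(p+1)/2$ take $\lambda=0$. Otherwise, let
$i\geq1$ be the least integer with $\dim\fm^i/\fm^{i+1}\leq1$. Adding the dimensions of the graded
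pieces gives
$$M+i\leq p.$$
Thus $i\leq(p-1)/2<M$, and $\fm^i/\fm^{i+1}$ has dimension one. Since $i<p$ it is spanned by $i$-th
powers, hence by $z^i$ for a single $z\in\fm$. Define $\lambda$ by
$yz^{i-1}\equiv\lambda(y)z^i$ modulo $\fm^{i+1}$. By induction on $l\geq i$, the space
$\fm^l/\fm^{l+1}$ is spanned by $z^l$, and $yz^l\equiv\lambda(y)z^{l+1}$ modulo $\fm^{l+2}$.

If $\lambda(y)=0$, then $y\fm^l\subset\fm^{l+2}$ for all $l\geq i$. Starting from $y^i\in\fm^i$ we
get $y^{(p+1)/2}\in\fm^{p+1-i}=0$, which proves (1).

Now take $l=(p+1)/2$, so that $i<l\leq M$. Modulo $\fm^{l+1}$, the product $y_1\cdots y_l$ is
multilinear, and vanishes when one factor lies in $\ker\lambda$. It is therefore equal to
$\lambda(y_1)\cdots\lambda(y_l)z^l$. Since $z^l\notin\fm^{l+1}$, this proves (2).
\end{proof}

For rational $t<1$, consider the subring $\Lambda_t=\bigoplus_c\cO_tX^c$ of
$\operatorname{End}(H)$. By Lemma \ref{norms}(1) its reduction is the commutative local ring
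$$\bar\Lambda_t=k[\xi,X]/(\xi^p,(X-1)^p).$$
Rescale $T$ so that $\min_c\nu_t(T_c)=0$, and let $\bar T\neq0$ be its image in $\bar\Lambda_t$. For
$t=0$ this ring is the group algebra of $\F_p^2$, and the coefficients of $\bar T$ form the
reduction $\bar\theta:\F_p^2\to k$ of $\theta$.

\begin{proposition}\label{prop1}
Let $T$ have rank one.
\begin{enumerate}
\item For rational $0\leq t<1$, the algebra $\cA_t=\bar\Lambda_t/\operatorname{Ann}(\bar T)$ has
dimension at most $p$.
\item If $|S|<p(p+1)/2$, there is a direction in $\F_p^2$ such that, on each line of that direction,
$\bar\theta$ either vanishes identically or is nonzero in at least $(p+1)/2$ points.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{1)} We have $\cA_t\cong\bar\Lambda_t\bar T$. Elements of $\Lambda_tT$ whose reductions are
independent over $k$ are independent over $\C$. They lie in the left ideal
$\operatorname{End}(H)T$, which has dimension $p$.

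\textit{2)} Write $\bar\theta$ as a polynomial in $a,b$ of degree less than $p$ in each variable.
The ring $\bar\Lambda_0$ acts on such polynomials by translations. By Taylor's formula, the partial
derivatives $\partial_a,\partial_b$ are given by elements of its maximal ideal. By (1), the
derivatives of $\bar\theta$ of all orders then span a space of dimension at most $p$. They include
polynomials of every total degree from $0$ to $\deg\bar\theta$, so $\deg\bar\theta\leq p-1$.

By Lemma \ref{local}(1), some nonzero combination $\partial$ of $\partial_a,\partial_b$ satisfies
$\partial^{(p+1)/2}\bar\theta=0$. Hence $\bar\theta$ has degree at most $(p-1)/2$ in the direction
of $\partial$. If this direction is defined over $\F_p$ we are done.

Suppose instead that $\partial=\partial_a+\kappa\partial_b$ with $\kappa\notin\F_p$, and use the
linear coordinates
$$z=b-\kappa a\quad,\quad z'=b-\kappa^pa.$$
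On $\F_p^2$ the function $z$ is injective and $z'=z^p$. Among the monomials $z^iz'^j$ of
$\bar\theta$, take the one with $j$ maximal and then $i$ maximal. Since $\partial z=0$, we have
$j\leq(p-1)/2$. The derivatives $\partial_z^{i'}\partial_{z'}^{j'}\bar\theta$ with $i'\leq i$ and
$j'\leq j$ have distinct leading monomials, so $(i+1)(j+1)\leq p$. In particular $i=0$ when
$j=(p-1)/2$, and in all cases
$$i+pj\leq p(p-1)/2.$$
All exponents of $z$ are less than $p$, so substituting $z'=z^p$ gives a nonzero polynomial in $z$
of degree $i+pj$. Thus $\bar\theta$ has at most $p(p-1)/2$ zeros on $\F_p^2$, against the assumption
on $|S|$.
\end{proof}

\section{Valuations on parallel lines}\label{sec2}

Proposition \ref{prop1} says nothing about the lines on which $\theta$ is nonzero but $p$-adically
small. We prove in this section that, if $|S|<p(p+1)/2$ and $S$ meets all the lines of a given
direction, then $\theta$ has the same $p$-adic size on each of them.

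We begin with a combinatorial statement. Given $D:\F_p\to\{0,\ldots,p-1\}$, call a pair $(c,c')$
\textit{good} if $D(c)+D(c')\leq p-1$. Call $\varphi:\F_p\to\mathbb{R}$ \textit{additive} if, on
good pairs, $\varphi(c)+\varphi(c')$ depends only on $c+c'$.

\begin{lemma}\label{additive}
Assume that $D$ is additive and $\sum_cD(c)<p(p-1)/2$. Let $d$ be the minimum of $D$, and
$J=D^{-1}(d)$. Then $d\leq(p-3)/2$, $|J|\geq(p+3)/2$, and every additive function is constant on
$J$.
\end{lemma}

\begin{proof}
The bound on $d$ follows by averaging. Put $I_j=\{c:D(c)\leq j\}$. Then
$$\sum_{j=0}^{p-1}|I_j|=\sum_c(p-D(c))>p(p+1)/2.$$
So for some $j$ the sets $I=I_j$ and $I'=I_{p-1-j}$ satisfy $|I|+|I'|\geq p+2$. Both are nonempty,
and all pairs in $I\times I'$ are good.

Let $\varphi$ be additive. Split $I=A_1\sqcup\ldots\sqcup A_l$ and
$I'=B_1\sqcup\ldots\sqcup B_{l'}$ into level sets of $\varphi$, listed in increasing order. By
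additivity, the sets
$$A_1+B_1,\ \ldots,\ A_1+B_{l'},\ A_2+B_{l'},\ \ldots,\ A_l+B_{l'}$$
are pairwise disjoint. Suppose that there are at least two of them. Then each is a proper subset of
$\F_p$, and by Cauchy-Davenport their sizes add up to at least $|I|+|I'|-1>p$, which is absurd. So
$\varphi$ is constant on $I$ and on $I'$. Taking $\varphi=D$ gives $I=I'=J$, and hence
$2|J|\geq p+2$.
\end{proof}

\begin{proposition}\label{prop2}
Let $T$ have rank one, with $|S|<p(p+1)/2$ and $T_c\neq0$ for all $c$. Then, for every $t\in[0,1]$,
the number $\nu_t(T_c)$ does not depend on $c$.
\end{proposition}

\begin{proof}
Fix a rational $t\in(0,1]$ and let $D(c)$ be the degree of the reduction $\bar T_c$ at $t$. By Lemma
\ref{norms}(3)
$$\sum_cD(c)\leq|S|-p<p(p-1)/2.$$
By \eqref{minor} and Lemma \ref{norms}(2), the functions $D$ and $c\mapsto\nu_t(T_c)$ are additive.
So Lemma \ref{additive} applies, and we keep its notation $d$ and $J$. We prove three claims.

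\medskip
\textit{1) For $t=1$, the numbers $\nu_1(T_c)$ are all equal.}

They have a common value $\mu$ for $c\in J$. For such $c$ the polynomial $\bar T_c$ has at most $d$
zeros, so $\val T_c(x)=\mu$ for at least $p-d\geq(p+3)/2$ values of $x$. Rescale $u$ and $v$ so that
$\nu_1(u)=\nu_1(v)=0$; then $\mu\geq0$.

Suppose that $\mu>0$. The sets
$$A=\{x:\val u(x)=0\}\quad,\quad B=\{y:\val v(y)<\mu\}$$
are nonempty, and $B-A$ is disjoint from $J$. By Cauchy-Davenport,
$|A|+|B|\leq p-|J|+1\leq(p-1)/2$. But if $\val T_c(x)=\mu$, then $x\in A$ or $x+c\in B$. Taking
$c\in J$ gives $|A|+|B|\geq(p+3)/2$, a contradiction.

Hence $\mu=0$, and both $\bar u$ and $\bar v$ are nonzero in more than $p/2$ points. It follows that
the function $\bar u(x)\bar v(x+c)$ is nonzero for every $c$, which means $\nu_1(T_c)=0$.

\medskip
\textit{2) For $t=1$, the degrees $D(c)$ are all equal.}

On functions $\F_p\to k$ consider the linear map
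$$\Phi(h)(c)=\sum_xh(x)\bar v(x+c).$$
Its image is the span of the translates of $\bar v$, that is, the space of polynomials of degree at
most $\delta=\deg\bar v$. Its kernel therefore has dimension $p-1-\delta$. Let $\mathcal{U}$ be the
space of functions $q\bar u$, with $q$ a polynomial of degree at most $p-2-d$. Since $\bar u$ is
nonzero in at least $p-d$ points,
$$\dim\mathcal{U}=p-1-d\geq(p+1)/2.$$
We have $\Phi(q\bar u)(c)=\sum_xq(x)\bar T_c(x)$. This vanishes for $c\in J$, because a polynomial
of degree at most $p-2$ has sum zero over $\F_p$.

If $\Phi(\mathcal{U})\neq0$, it follows that $\delta\geq|J|$ and
$\dim\Phi(\mathcal{U})\leq\delta+1-|J|$. Then $\dim\mathcal{U}\leq p-|J|\leq(p-3)/2$, which is
false. So every $\bar T_c$ is orthogonal to the polynomials of degree at most $p-2-d$. This says
$D(c)\leq d$, and hence $D(c)=d$.

\medskip
\textit{3) If $0<t<1$ and the numbers $\nu_t(T_c)$ are all equal, then so are the degrees $D(c)$.}

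Rescale $T$ so that all $\nu_t(T_c)=0$. Since $\tau$ acts trivially on the reduction, \eqref{minor}
shows that $\bar T_c\bar T_{c'}\in k[\xi]/(\xi^p)$ depends only on $c+c'$. For good pairs this is an
identity of polynomials. So the order of vanishing of $\bar T_c$ at any given point of $k$ is an
additive function of $c$, and is constant on $J$. Thus the $\bar T_c$ with $c\in J$ are scalar
multiples of one of them, say $F=\bar T_{c_0}$. Note that $F^2\neq0$, because $\deg F\leq(p-3)/2$.

Since $J+J=\F_p$, for every $c$ there is $\gamma_c\in k^\times$ with $F\bar T_c=\gamma_cF^2$. Choose
$c'$ with $c',c'+1\in J$. The identity $\bar T_{c+1}\bar T_{c'}=\bar T_c\bar T_{c'+1}$ shows that
$\gamma_{c+1}/\gamma_c$ does not depend on $c$. This ratio is a $p$-th root of unity in $k$, so it
equals $1$. Therefore $F\bar T_c=F^2$ for all $c$, and $\bar T_c=F$ for $c\in J$. Now $F$ is a unit
times a power of $\xi$ with exponent at most $(p-3)/2$, so
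\begin{equation}\label{short}
(X-1)\,\xi^{(p-1)/2}\,\bar T=0\quad,\quad\xi^{(p+1)/2}\,\bar T\neq0.
\end{equation}

Suppose that $c\mapsto\bar T_c$ is not constant. Being constant on $J$, it has degree at least $|J|$
as a polynomial in $c$. Multiplication by $X-1$ acts on it as a difference operator, so
$(X-1)^{(p+1)/2}\bar T\neq0$. By Proposition \ref{prop1}(1), Lemma \ref{local} applies to $\cA_t$.
Part (1) of that lemma gives $\lambda(\xi)\neq0$ and $\lambda(X-1)\neq0$, and then part (2)
contradicts the first relation in \eqref{short}. Hence $\bar T_c=F$ for all $c$.

\medskip
To conclude, observe that the functions $t\mapsto\nu_t(T_c)$ are continuous and piecewise linear,
with rational break points. They agree at $t=1$ by the first claim. Let $t_0\geq0$ be minimal such
that they agree on $[t_0,1]$. If $t_0>0$, then $t_0$ is $1$ or a break point, hence rational. By the
other two claims and Lemma \ref{norms}(3), the functions have the same left derivative at $t_0$.
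This contradicts minimality, so $t_0=0$.
\end{proof}

\section{Codes of matrix coefficients}\label{sec3}

We return to an arbitrary number $n$ of qudits. For a subspace $V\subset H$ and $s\in\F_p^\times$,
consider the linear code
$$M_s(V)=\{\,e\mapsto\Tr(w(se)T)\,:\,T\in\operatorname{End}(H),\ \operatorname{im}T\subset V\,\}
\subset\C^E.$$
Up to the dilation by $s$, it is spanned by the short-time Fourier transforms of the vectors of $V$
with arbitrary windows.

We say that a linear code has \textit{charge} $q\in\F_p$ if it is stable under the twisted
translations
$$\varphi(e)\mapsto\zeta^{q[e',e]/2}\varphi(e+e')\quad,\quad e'\in E.$$
Charges add under products, and a nonzero code with a charge has full support. A code of charge zero
is translation invariant, so it is spanned by some of the characters $\chi_{e'}(e)=\zeta^{[e,e']}$.
For a subspace $P\subset E$, we denote by $\C[P]$ the span of the $\chi_{e'}$ with $e'\in P$.

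\begin{proposition}\label{prop3}
For subspaces $V,W\subset H$ we have:
\begin{enumerate}
\item $M_s(V)$ has dimension $N\dim V$ and charge $s^2$.
\item $M_{s_1}(V)M_{s_2}(W)=M_1(V\boxtimes W)$.
\item $\C[P]M_s(V)=M_s(PV)$ for every subspace $P\subset E$. Moreover $\St(M_s(V))=\C[P]$ for
$P=\{e:w(e)V=V\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{1)} The function $e\mapsto\Tr(w(se)T)$ determines $T$, because the Weyl operators form a
basis. Replacing $T$ with $Tw(se')$ does not change its image, and applies to the function a twisted
translation of charge $s^2$.

\textit{2)} By \eqref{beam}, the product on the left consists of the functions
$\Tr((w(e)\otimes1)T')=\Tr(w(e)\Tr_2T')$, where $T'$ is any operator on $H\otimes H$ with image in
$U(V\otimes W)$. For $T'=|\psi\rangle\langle f_1\otimes f_2|$ we have
$\Tr_2T'=|\psi'\rangle\langle f_1|$, where $\psi'$ is the contraction of $\psi$ with $f_2$ in the
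second factor. The vectors $\psi'$ span $V\boxtimes W$, and $f_1$ is arbitrary.

\textit{3)} Conjugating $T$ by $w(e')$ multiplies the function by $\chi_{se'}$, so
$\chi_{se'}M_s(V)=M_s(w(e')V)$. This gives the first claim. The stabilizer of a code with a charge
is translation invariant, hence spanned by the characters it contains, and this gives the second.
\end{proof}

We also need a Pl\"unnecke inequality. The proof is that of Petridis \cite{Pe}, in the linear form
of Lecouvey \cite{Le}. The charge serves to produce a minimizing subspace with full support.

\begin{lemma}\label{plunnecke}
Let $C_1,C_2$ be nonzero codes with charges, such that $\dim C_1C_2\leq K\dim C_1$. For every code
$C$ with full support and every $l\geq1$,
$$\dim C_2^lC\leq K^l\dim C_1C.$$
\end{lemma}

\begin{proof}
Let $K'\leq K$ be the minimum of $\dim BC_2/\dim B$ over the nonzero subspaces $B\subset C_1$. From
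$$\dim(B+B')C_2\leq\dim BC_2+\dim B'C_2-\dim(B\cap B')C_2$$
we see that a sum of minimizers is a minimizer. Twisted translations permute the minimizers, so the
largest one, $B$, has a charge and hence full support.

We claim that $\dim BC_2C\leq K'\dim BC$ whenever $C$ is spanned by nowhere vanishing functions. We
use induction on $\dim C$, the case $C=0$ being trivial. Write $C=C'+\C\varphi$ with $\varphi$
nowhere vanishing, and put $B'=\{\beta\in B:\beta\varphi\in BC'\}$. Then
$\dim BC=\dim BC'+\dim B-\dim B'$. Since $B'C_2\varphi\subset BC_2C'$,
$$\dim BC_2C\leq\dim BC_2C'+\dim BC_2-\dim B'C_2\leq K'(\dim BC'+\dim B-\dim B'),$$
as claimed. Iterating gives $\dim BC_2^lC\leq K^l\dim BC\leq K^l\dim C_1C$. The lemma follows
because $B$ contains a nowhere vanishing function.
\end{proof}

\section{Main theorems}\label{sec4}

We can now prove the three theorems of the Introduction.

\begin{theorem}\label{thm1}
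Let $f,g\in\C^p$ be nonzero vectors with $|S(f,g)|<p(p+1)/2$. Then there is a stabilizer basis in
which their supports $A,B$ satisfy $A-B\neq\F_p$ and
$$|A|+|B|-1\;\leq\;|A-B|\;\leq\;\frac{4\,|S(f,g)|}{3p}.$$
On the other hand, there are pairs with $|S(f,g)|=p(p+1)/2$ for which $A-B=\F_p$ in every
stabilizer basis.
\end{theorem}

\begin{proof}
Let $T=|g\rangle\langle f|$, and take the direction given by Proposition \ref{prop1}(2).
Conjugation by a Clifford unitary preserves the rank of $T$. It permutes the coefficients
$\theta(e)$ by an element of $SL_2(\F_p)$, up to roots of unity, which do not affect valuations. We
may therefore assume that the lines of the chosen direction are the lines $a=c$. The corresponding
stabilizer basis is the standard one, and $T_c\neq0$ exactly when $c\in A-B$.

Suppose that $A-B=\F_p$. By Proposition \ref{prop2} at $t=0$, the reduction $\bar\theta$ does not
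vanish identically on any of the $p$ lines. By the choice of direction, each of them then contains
at least $(p+1)/2$ points of $S$. This contradicts the assumption on $|S|$.

Thus $l=|A-B|\leq p-1$, and Cauchy-Davenport gives $|A|+|B|\leq l+1$. As in \cite{KPR}, we apply
Tao's inequality to each nonzero $T_c$. The sizes of their supports add up to $|A||B|$, so
\begin{equation}\label{count}
pl\;\geq\;|S|\;\geq\;(p+1)l-|A||B|\;\geq\;(p+1)l-\frac{(l+1)^2}{4}.
\end{equation}
Since $(l+1)^2\leq l(p+4)$, the right hand side is at least $3pl/4$.

For the last statement, take the matrix of Example \ref{triangle}. Its support meets every line, so
$A-B=\F_p$ in every stabilizer basis.
\end{proof}

\begin{remark}
By \eqref{count}, the possible sizes of $S(f,g)$ have gaps. For example, when $p\geq5$ the size is
$p$, $2p$, or at least $3p-1$.
\end{remark}

\begin{theorem}\label{thm2}
If $V,W$ are nonzero and $\dim V\boxtimes W<\dim V+\dim W$, there is an isotropic $R$ such that
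$A=\Syn_R(V)$ and $B=\Syn_R(W)$ satisfy
$$V\boxtimes W=\bigoplus_{\gamma\in s_1A+s_2B}H_\gamma\quad,\quad|s_1A+s_2B|=|A|+|B|-1.$$
The least value of $\dim V\boxtimes W$ among subspaces of dimensions $r,r'\geq1$ is
$$\min_{0\leq j\leq n}\left(\lceil r/p^j\rceil+\lceil r'/p^j\rceil-1\right)p^j.$$
\end{theorem}

\begin{proof}
Let $Q=V\boxtimes W$ and $P=\{e:w(e)Q=Q\}$. As in the Setup, put $R=P\cap P^\perp$ and
$|P|=m^2|R|$. By Proposition \ref{prop3}, the codes $M_{s_1}(PV)$ and $M_{s_2}(PW)$ have product
$M_1(Q)$, whose stabilizer has dimension $|P|$. Theorem \ref{fact2} and \eqref{svn} give
$$\dim PV+\dim PW-\dim Q\;\leq\;\frac{|P|}{N}\;=\;m\cdot\frac{m|R|}{N}\;\leq\;m.$$
The left hand side is positive by assumption, and it is divisible by $m$. So both inequalities are
equalities. In particular the $H_\gamma$ are irreducible under $w(P)$, and $PV$, $PW$, $Q$ are sums
of some of them. By \eqref{syn} the labels that occur are $A$, $B$ and $s_1A+s_2B$ respectively.
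Dividing the equality by $m$ proves the first statement.

For the lower bound, either $\dim Q\geq r+r'$, which exceeds the term $j=0$, or the first statement
applies. In the second case $\dim Q=(|A|+|B|-1)m$, where $m=p^j$ with $j\leq n$, and $|A|\geq r/m$,
$|B|\geq r'/m$.

The bound is attained by the extremal sets of Eliahou-Kervaire \cite{EK}. Identify $\F_p^n$ with the
integers in $[0,p^n)$ written in base $p$. Let $V$ be spanned by the $\delta_x$ with
$s_1x\in[0,r)$, and $W$ by the $\delta_y$ with $s_2y\in[0,r')$. Then $\dim Q$ is the size of the
sumset of these two intervals in $\F_p^n$. Addition without carries never exceeds ordinary addition.
Hence, after deleting the last $j$ digits, the elements of the sumset take at most
$\lceil r/p^j\rceil+\lceil r'/p^j\rceil-1$ values. This gives the upper bound for each $j$.
\end{proof}

\begin{remark}\label{vosper}
For $n=1$ the theorem gives
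$$\operatorname{rank}(\rho\boxtimes\sigma)\geq
\min(p,\ \operatorname{rank}\rho+\operatorname{rank}\sigma-1).$$
If $\dim V\boxtimes W=r+r'-1<p$, then $m=1$ and $|A|+|B|=r+r'$. So $V$ and $W$ are spanned by
vectors of one stabilizer basis. If moreover $r,r'\geq2$ and $r+r'\leq p-1$, Vosper's theorem
\cite{Vo} shows that $s_1A$ and $s_2B$ are arithmetic progressions with the same difference.
\end{remark}

For the last theorem we use that the $p$-th power of a code with a charge has charge zero, and is
therefore described by a subset of $E$.

\begin{theorem}\label{thm3}
There is an absolute constant $C$ with the following property. If $r=\min(\dim V,\dim W)\geq1$ and
$\dim V\boxtimes W\leq Kr$, there is an isotropic $R$ whose codes have dimension at most $r$, and
such that
$$|\Syn_R(V)|,\;|\Syn_R(W)|\;\leq\;(2K)^{Cp^4}.$$
\end{theorem}

\begin{proof}
Let $Q=V\boxtimes W$. By \eqref{syn} it suffices to bound $|\Syn_R(Q)|$. Put $C_1=M_{s_1}(V)$,
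$C_2=M_{s_2}(W)$ and $M=C_1C_2=M_1(Q)$. The dimensions of these three codes lie between $Nr$ and
$KNr$; in particular $K\geq1$. Applying Lemma \ref{plunnecke} twice, the second time with $C_1$ and
$C_2$ exchanged, we get
$$\dim M^l\leq K^l\dim C_1^{l+1}\leq K^{2l+1}\dim C_2\leq K^{2l+2}Nr.$$

The code $M^p$ has charge zero, so it is spanned by the $\chi_e$ with $e$ in some set
$\Gamma\subset E$. Then
$$Nr\leq|\Gamma|\leq|\Gamma+\Gamma|=\dim M^{2p}\leq K^{4p+2}Nr.$$
By Theorem \ref{fact3}, the set $\Gamma$ is covered by $L\leq(2K)^{O(p^4)}$ cosets of a subspace $P$
with $|P|\leq K^{4p+2}Nr$. Proposition \ref{prop3} gives
$$N\dim PQ=\dim\C[P]M\leq\dim\C[P]M^p=|\Gamma+P|\leq L|P|.$$

Put $R=P\cap P^\perp$, $|P|=m^2|R|$ and $\ell=|\Syn_R(Q)|$. Each label in $\Syn_R(Q)$ contributes at
least $m$ to $\dim PQ$, so
$$\ell m\leq\dim PQ\leq\frac{L|P|}{N}=\frac{Lm^2|R|}{N}.$$
By \eqref{svn} this implies $\ell\leq L$. It also implies
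$$\ell\,\frac{N}{|R|}\leq Lm\leq\frac{L^2|P|}{N}\leq L^2K^{4p+2}r.$$
If the codes of $R$ have dimension $N/|R|\leq r$, we are done. Otherwise enlarge $R$ to an isotropic
subspace $R'$ with $r/p<N/|R'|\leq r$. Each code of $R$ splits into $|R'|/|R|$ codes of $R'$, so
$$|\Syn_{R'}(Q)|\leq\ell\,\frac{|R'|}{|R|}\leq pL^2K^{4p+2}\leq(2K)^{O(p^4)}.\qedhere$$
\end{proof}

\begin{remark}
Conversely, if the codes of $R$ have dimension at most $r$ and both sets of labels have size at most
$L$, then $\dim V\boxtimes W\leq L^2r$ by \eqref{syn}. So for fixed $p$ the description in Theorem
\ref{thm3} is optimal up to the exponent.

We do not determine the best exponent, but it must grow with $p$. Suppose that $s_1=s_2=s$, and let
$V$ be spanned by $f(x)=\vartheta(z+x/p)$, where
$\vartheta(z)=\sum_{j\in\mathbb{Z}}e^{-\pi j^2+2\pi ijz}$. Then
$U(f\otimes f)(x,y)=f(sx-sy)f(sx+sy)$. Splitting the resulting double series according to the parity
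of $j+j'$ writes it as a sum of two product functions, so $\dim V\boxtimes V\leq2$. On the other
hand, the pairing of $f$ with a fixed nonzero vector is a nonzero Fourier series in $z$. For general
$z$, therefore, all $p$ coordinates of $f$ are nonzero in every stabilizer basis. The same example
shows that the strict inequality assumed in Theorem \ref{thm2} cannot be relaxed.
\end{remark}

\end{document}
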